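\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\Sym{{\bf Sym}}
\def\Des{\operatorname{Des}}
\def\RR{{\mathbb R}}
\def\one{{\bf 1}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}

\title[Ribbons on multiparameter monomial functions]
{Positivity of ribbons on multiparameter noncommutative monomial and
fundamental functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli, Tevlin and Thibon proved that ribbon Schur functions expand
positively on Tevlin's monomial and fundamental bases. We replace the integers
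$1,2,3,\dots$ in the definition of these bases by an arbitrary sequence, and
extend both results to infinite-dimensional families. For the generic
sequence, the monomial coefficients are Schur positive up to an explicit
denominator. When the second term of the sequence is at least $4$, monomial
positivity is equivalent to monotonicity of the sequence, and fundamental
positivity follows from absolute monotonicity. The constant $4$ is optimal in
both statements.
\end{abstract}

\keywords{Noncommutative symmetric functions, quasideterminants, Schur
positivity, Genocchi numbers}
\subjclass[2020]{05E05; 15A15; 15B48}

\maketitle

\section{Introduction}

In the algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1}, the
role of Schur functions is played by the ribbons $R_I$. Tevlin \cite{Tev}
constructed a monomial basis $\Psi_I$ and a fundamental basis $L_I$ of $\Sym$
from a quasideterminant with superdiagonal $1,2,3,\dots$. The main result of
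Hivert, Novelli, Tevlin and Thibon \cite{HNTT} is that the coefficients in
\begin{equation}\label{eq:KG}
R_I=\sum_J K_{IJ}\Psi_J=\sum_J G_{IJ}L_J
\end{equation}
are nonnegative: they count packed words and permutations, respectively.

A one-parameter version is known. Replacing each integer $n$ by
$[n]_t=1+t+\dots+t^{n-1}$ gives the noncommutative Hall--Littlewood functions
of \cite{TevHL}, on which the ribbons are still positive. By \cite{TevHL,NTT},
the transition matrices are, up to normalization, those of Novelli, Thibon and
Williams \cite{NTW}. These authors also obtained a positive deformation of
$G_{IJ}$, whose conjectured interpretation was proved by Nunge \cite{Nun}. The
quasideterminant with an arbitrary superdiagonal $b_1=1,b_2,b_3,\dots$ appears
in the work of Novelli, Tevlin and Thibon \cite{NTT}, with another choice of
generators (see Note~\ref{note:NTT}).

We study \eqref{eq:KG} for an arbitrary sequence $b$, keeping the relations
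$\Psi_{1^r}=\Lambda_r$ and $L_I=\sum_{J\succeq I}\Psi_J$ of \cite{HNTT}. A
convenient parametrization is
\begin{equation}\label{eq:alphabet}
\sum_{n\ge1}b_nx^{n-1}=\frac1{1-x}\prod_{t\in T}\frac1{1-tx}.
\end{equation}
The alphabet $T=\{1\}$ gives the bases of \cite{HNTT}, the alphabet $T=\{t\}$
gives the Hall--Littlewood functions, and an infinite alphabet gives the
generic sequence. Our results are the following.
\begin{enumerate}
\item For any number of letters, $K_{IJ}$ is a Schur positive symmetric
function of $T$ divided by an explicit product of the $b_j$
(Theorem~\ref{th:schur}). In particular, $K_{IJ}\ge0$ for all finite alphabets
of nonnegative real numbers.
\item For all finite nonempty alphabets of real numbers $\ge1$, one has
$G_{IJ}\ge0$ (Theorem~\ref{th:alphabet}). The bound $1$ is sharp for each
number of letters.
\item For an arbitrary real sequence with $b_2\ge4$, the $K_{IJ}$ are all
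nonnegative if and only if $b$ is nondecreasing, and the $G_{IJ}$ are all
nonnegative as soon as $b$ is absolutely monotone. Neither statement holds with
a smaller constant (Theorems~\ref{th:four} and~\ref{th:sharp}).
\end{enumerate}
In view of (1), one might expect the numerator of $G_{IJ}$ to be Schur positive
in the remaining letters when one letter of $T$ equals $1$. We show that this
is false (Proposition~\ref{prop:counter}).

The generic coefficients are not polynomials, and the statistics of
\cite{HNTT} are not used. The proofs rest instead on a linear recursion for the
coefficients and on cones which it preserves. We do not obtain a complete
description of the positive sequences when $b_2<4$, nor a necessary and
sufficient condition for the positivity of the $G_{IJ}$.

\medskip
{\footnotesize {\it Notations.} We follow \cite{HNTT} for noncommutative
symmetric functions and \cite{Mac} for commutative ones. The forward difference
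operator is $\Delta f(N)=f(N+1)-f(N)$.\par}

\section{Background}

\subsection{Compositions and ribbons}

A composition $I=(i_1,\dots,i_r)\vDash n$ has length $l(I)=r$ and descent set
$\Des(I)=\{i_1,i_1+i_2,\dots,i_1+\dots+i_{r-1}\}$. We write $J\succeq I$ if
$\Des(J)\supseteq\Des(I)$. The concatenation of $I$ and $J$ is $I\cdot J$, and
$I\triangleright J$ is obtained from it by adding the last part of $I$ to the
first part of $J$.

The algebra $\Sym$ is free over the elementary functions $\Lambda_n=R_{1^n}$,
and $R_IR_J=R_{I\cdot J}+R_{I\triangleright J}$ \cite{NCSF1}. Hence
$\Lambda^C=\Lambda_{c_1}\Lambda_{c_2}\cdots$ is the sum of the $R_I$ such that
$\Des(I)\cup\Des(C)=[1,n-1]$. By inclusion-exclusion,
\begin{equation}\label{eq:RLambda}
R_I=\sum_{\substack{C\vDash n\\ \Des(C)\cap\Des(I)=\emptyset}}
(-1)^{n-1-|\Des(I)|-|\Des(C)|}\,\Lambda^C .
\end{equation}

\subsection{The bases attached to a sequence}

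Let $b=(b_n)_{n\ge0}$ be a sequence of scalars with $b_0=0$, $b_1=1$, and
$b_n\ne0$ for $n\ge1$. We set
\[
h_n=b_{n+1}-b_n,\qquad b_n!=b_1b_2\cdots b_n,
\]
and $b_n=h_n=0$ for $n<0$.

\begin{definition}\label{def:Psi}
The \emph{monomial functions} attached to $b$ are defined by
$\Psi_\emptyset=1$, $\Psi_{1^r}=\Lambda_r$, and the Newton relations
\begin{equation}\label{eq:newton}
b_r\Psi_{i_1,\dots,i_r}=\sum_{s=1}^r(-1)^{s-1}
\Psi_{i_1+\dots+i_s}\Psi_{i_{s+1},\dots,i_r}.
\end{equation}
The \emph{fundamental functions} are $L_I=\sum_{J\succeq I}\Psi_J$, and the
coefficients $K_{IJ}$ and $G_{IJ}$ are defined by \eqref{eq:KG}.
\end{definition}

The relations for $I=(1^r)$ determine the $\Psi_n$ recursively, and show that
$\Psi_n=\pm b_n\Lambda_n$ modulo products. So the $\Psi_n$ generate $\Sym$
freely. The other relations express $\Psi_I$ as
$\Psi_{i_1}\cdots\Psi_{i_r}/b_r!$ plus products of fewer generators. Thus
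$(\Psi_I)$ and $(L_I)$ are bases. For $b_n=n$, they are those of
\cite{Tev,HNTT}.

The \emph{generic} sequence is the one for which the $h_n$ are the complete
symmetric functions of an infinite alphabet $T$, as in \eqref{eq:alphabet}.
Since these are algebraically independent, every sequence is a specialization
of the generic one.

\begin{note}\label{note:NTT}
The multiparameter functions $\cP_I$ of \cite{NTT} also satisfy
\eqref{eq:newton}, but $\cP_{1^r}\ne\Lambda_r$ in general. They are the images
of our $\Psi_I$ under an automorphism of $\Sym$, so that their ribbon
expansions are different. For $b_n=[n]_t$, both families reduce to the
functions $P_I(t)$ of \cite{TevHL}.
\end{note}

\section{A recursion for the transition matrices}

\subsection{Products of elementary functions}

Let $C$ and $J$ be compositions of $n$. For $1\le i\le n$, let $k_i$ be the
least $k\ge0$ such that $i+k\in\Des(C)\cup\{n\}$. For $0\le i\le n$, let $N_i$
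be the number of elements of $\Des(J)\cup\{n\}$ greater than $i$. The following
factorization is of the same kind as those in \cite{LNT,NTT}.

\begin{proposition}\label{prop:product}
The coefficient of $\Psi_J$ in $\Lambda^C$ is
\begin{equation}\label{eq:product}
\prod_{i\in\Des(J)}\frac{b_{N_i+1}}{b_{k_i+1}}
\prod_{i\in[1,n-1]\setminus\Des(J)}\frac{b_{N_i}-b_{k_i}}{b_{k_i+1}}.
\end{equation}
\end{proposition}

\begin{proof}
For nonempty $J$, adding the relations \eqref{eq:newton} for $a\cdot J$ and
$a\triangleright J$ gives the Pieri rule of \cite{Tev,NTT}:
\begin{equation}\label{eq:pieri}
\Psi_a\Psi_J=b_{l(J)+1}\Psi_{a\cdot J}+b_{l(J)}\Psi_{a\triangleright J}.
\end{equation}
Define a linear map $\eta$ by $\eta(1)=0$ and
$\eta(\Psi_J)=\Psi_{1\triangleright J}$. By \eqref{eq:pieri},
$\eta(\Psi_af)=\Psi_{a+1}f$ for all $f$. Hence $\eta(f'f)=\eta(f')f$ whenever
$f'$ has no constant term. Taking $a=1$ and $J=(1^k)$ in \eqref{eq:pieri}, and
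multiplying by $f$, we get
\[
b_{k+1}\Lambda_{k+1}f=\Psi_1\Lambda_kf-b_k\,\eta(\Lambda_kf),
\]
which is also true for $k=0$. So $\Lambda_{k+1}f=Z_k(\Lambda_kf)$, where $Z_k$
is a linear map satisfying, for nonempty $J$,
\[
Z_k(\Psi_J)=\frac{b_{l(J)+1}}{b_{k+1}}\Psi_{1\cdot J}
+\frac{b_{l(J)}-b_k}{b_{k+1}}\Psi_{1\triangleright J}.
\]
Therefore $\Lambda^C=Z_{k_1}\cdots Z_{k_{n-1}}(\Psi_1)$. Exactly one term of
this expansion is indexed by $J$, and its coefficient is \eqref{eq:product}.
\end{proof}

\subsection{Ribbons}

We use two kinds of arrays of scalars: arrays $g(N,k)$ indexed by
$1\le k\le N$, and arrays $\Phi(N,k)$ indexed by $0\le k\le N$. Operators $X,Y$
from the first kind to the second, and $U,V$ in the other direction, are
defined by
\begin{align*}
Xg(N,k)&=\frac{b_{N+1}}{b_{k+1}}\,g(N+1,k+1),&
U\Phi(N,k)&=\Phi(N,k),\\
Yg(N,k)&=\frac{b_N-b_k}{b_{k+1}}\,g(N,k+1),&
V\Phi(N,k)&=\Phi(N,0)-\Phi(N,k),
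\end{align*}
where $Yg(N,N)=0$. Let $W=X-Y$, and let $\one$ be the array $g(N,k)=1$.

\begin{proposition}\label{prop:rec}
Let $I,J\vDash n$. Set $O_i=U$ if $i\in\Des(I)$ and $O_i=V$ otherwise. Set
$A_i=X$ if $i\in\Des(J)$ and $A_i=Y$ otherwise. Then
\begin{equation}\label{eq:rec}
K_{IJ}=(O_{n-1}A_{n-1}\cdots O_1A_1\one)(1,1).
\end{equation}
The same formula with $X$ replaced by $W$ gives $G_{IJ}$.
\end{proposition}

\begin{proof}
The compositions $C$ in \eqref{eq:RLambda} are encoded by the sequences $(k_i)$
built from $k_n=0$ as follows. If $i\in\Des(I)$, then $k_i=k_{i+1}+1$.
Otherwise, either $k_i=0$, or $k_i=k_{i+1}+1$ and the sign changes.

Now expand \eqref{eq:rec} from the left, starting at
$(N_{n-1},k_n+1)=(1,1)$. The operator $O_i$ moves the argument from
$(N_i,k_{i+1}+1)$ to $(N_i,k_i)$, with exactly these choices and signs. Then
$A_i$ moves it to $(N_{i-1},k_i+1)$ and contributes the $i$th factor of
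\eqref{eq:product}. The terms discarded by the convention $Yg(N,N)=0$ contain a
vanishing factor. This proves \eqref{eq:rec}. The last assertion follows from
$G_{IJ}=\sum_{J'\preceq J}(-1)^{l(J)-l(J')}K_{IJ'}$.
\end{proof}

\section{Schur positivity on the monomial basis}

In this section, $b$ is generic. Let $\cP$ be the semiring of finite sums of
products of skew Schur functions. It contains $1$, the $h_n$ and the $b_n$, and
its elements are nonnegative integral combinations of Schur functions.

\begin{theorem}\label{th:schur}
For all compositions $I$ and $J$ of $n$,
\[
b_1!\,b_2!\cdots b_n!\;K_{IJ}\in\cP .
\]
\end{theorem}

Some denominator is needed, since $K_{121,1111}=b_3b_4/b_2-1$. The only
subtractions in \eqref{eq:rec} come from $Y$ and $V$, and we shall absorb them
into minors.

\subsection{A family of minors}

Let $B$ be the matrix with rows indexed by $*<0<1<\cdots$, columns indexed by
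$0<1<\cdots$, and entries $B_{*c}=1$ and $B_{rc}=b_{c-r+1}$. A sequence
$(\alpha_k)_{k\ge0}$ is \emph{admissible} if there are rows $r_1<\dots<r_p$ and
columns $c_1<\dots<c_p$, with $r_p<c_p$, such that $\alpha_k$ is the minor of
$B$ on these rows and on the columns $c_1,\dots,c_{p-1},c_p+k$. The constant
sequence $1$ is admissible.

\begin{lemma}\label{lem:minor}
If $\alpha$ is admissible, then all $\alpha_k$ lie in $\cP$, and for each
$e\ge0$ the sequence
\[
(\delta_e\alpha)_k=\alpha_e\,b_{k+e+2}-b_{e+1}\,\alpha_{k+e+1}
\]
is admissible.
\end{lemma}

\begin{proof}
We have $B=HE$, where $H_{*0}=1$, $H_{*c}=0$ for $c>0$, $H_{rc}=h_{c-r}$, and
$E$ is the upper triangular matrix of ones. The minors of $E$ are $0$ or $1$.
By the Jacobi--Trudi formula, those of $H$ are zero or skew Schur functions.
The Cauchy--Binet formula shows that every minor of $B$ is in $\cP$.

Now take the rows $r_1,\dots,r_p,c_p$ and the columns
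$c_1,\dots,c_{p-1},c_p+e,c_p+e+1+k$. The last row of this submatrix is
$(0,\dots,0,b_{e+1},b_{k+e+2})$, so that its determinant is
$(\delta_e\alpha)_k$. As $c_p<c_p+e+1$, this sequence is admissible.
\end{proof}

\subsection{An invariant cone}

On functions of one integer variable $k\ge0$, define
\[
\sigma F(k)=F(k+1),\qquad uF(k)=\frac{F(k+1)}{b_{k+1}},\qquad
dF(k)=\frac{F(0)-F(k+1)}{b_{k+1}}.
\]
By telescoping,
\begin{equation}\label{eq:leibniz}
d(f_1\cdots f_q)=\sum_{i=1}^q
(\sigma f_1)\cdots(\sigma f_{i-1})\,(df_i)\,f_{i+1}(0)\cdots f_q(0).
\end{equation}
We apply this to two kinds of factors.

A \emph{quotient of offset} $e\ge0$ is a function
$\rho(k)=\alpha_{k+e}/b_{k+e+1}$ with $\alpha$ admissible. Then $\sigma\rho$ is
a quotient of offset $e+1$, we have $b_{e+1}\rho(0)\in\cP$, and
\begin{equation}\label{eq:drho}
b_{e+1}\,d\rho(k)=\frac{(\delta_e\alpha)_k}{b_{k+1}}\cdot\frac1{b_{k+e+2}}
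\end{equation}
is a product of quotients of offsets $0$ and $e+1$.

A \emph{difference of root} $a\ge0$ is a function $\ell(k)=b_{a+e}-b_{k+e}$,
where $e\ge0$. It vanishes at $k=a$, and $\ell(0)=h_e+\dots+h_{a+e-1}\in\cP$.
If $a\ge1$, then $\sigma\ell$ is a difference of root $a-1$. Moreover,
\begin{equation}\label{eq:dell}
d\ell(k)=\frac{b_{k+e+1}-b_e}{b_{k+1}}.
\end{equation}
This equals $1$ if $e=0$. Otherwise it is a quotient of offset $0$, its
numerator being $(\delta_{e-1}1)_k$.

Let $\cC(N,p)$ be the set of functions on $[0,N]$ which are linear
combinations, with coefficients in $\cP$, of products
\begin{equation}\label{eq:gen}
\rho_1\cdots\rho_s\;\ell_N\ell_{N-1}\cdots\ell_{N-j+1}
\qquad(s\ge0,\ 0\le j\le N),
\end{equation}
where the $\rho_i$ are quotients of offsets $e_1<\dots<e_s<p$, and $\ell_a$ is
a difference of root $a$. Since the offsets are distinct,
\begin{equation}\label{eq:eval}
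b_p!\,F(0)\in\cP\qquad\text{for all }F\in\cC(N,p).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $N\ge1$. The operators $u$ and $b_p!\,d$ map $\cC(N,p)$ into
$\cC(N-1,p+1)$. Multiplication by $b_N-b_k$, with value $0$ at $k=N$, maps
$\cC(N-1,p)$ into $\cC(N,p)$.
\end{lemma}

\begin{proof}
The second assertion is clear, as $b_N-b_k$ is a difference of root $N$.

Applied to \eqref{eq:gen}, the operator $u$ raises the offsets by one, lowers
the roots by one, and adds the quotient $1/b_{k+1}$ of offset $0$. The result
has the required form if $j<N$, and vanishes on $[0,N-1]$ if $j=N$.

For $d$, use \eqref{eq:leibniz} with the factors in the order \eqref{eq:gen}.
In the term where $d$ falls on $\rho_i$, the earlier quotients acquire distinct
offsets in $[1,e_i]$, and \eqref{eq:drho} supplies the offsets $0$ and $e_i+1$.
All later factors are evaluated at $0$. The scalar denominator is
$b_{e_i+1}\cdots b_{e_s+1}$, which is a subproduct of $b_p!$. In the term where
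$d$ falls on $\ell_a$, all offsets are raised by one, and \eqref{eq:dell} adds
at most one quotient, of offset $0$. The remaining differences have roots
$N-1,\dots,a$, and the scalar factor lies in $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:schur}]
Put $A_n=X$, and for $1\le i\le n$, let
\[
\Phi_i(k)=(A_iO_{i-1}A_{i-1}\cdots O_1A_1\one)(N_i,k)\qquad(0\le k\le N_i).
\]
Then $K_{IJ}=\Phi_n(0)$. Let $F_0(k)=1/b_{k+1}$, an element of $\cC(N_0-1,1)$.
For $1\le i<n$, let $F_i=u\Phi_i$ if $O_i=U$, and $F_i=d\Phi_i$ if $O_i=V$.

If $A_{i+1}=X$, then $N_{i+1}=N_i-1$ and $\Phi_{i+1}=b_{N_i}F_i$. If
$A_{i+1}=Y$, then $N_{i+1}=N_i$ and $\Phi_{i+1}=(b_{N_i}-b_k)F_i$. As
$N_i\ge1$ for $i<n$, Lemma~\ref{lem:cone} gives by induction
\[
b_1!\cdots b_{i-1}!\,\Phi_i\in\cC(N_i,i).
\]
We conclude by taking $i=n$ and applying \eqref{eq:eval}.
\end{proof}

Recall that a real sequence $(h_n)$ is a \emph{P\'olya frequency sequence} if
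all minors of the matrix $(h_{c-r})$ are nonnegative.

\begin{corollary}
If the increments $b_{n+1}-b_n$ form a P\'olya frequency sequence, then all
$K_{IJ}$ are nonnegative. This applies to \eqref{eq:alphabet} for every finite
alphabet of nonnegative real numbers.
\end{corollary}

\section{Positivity on the fundamental basis}

From now on, $b$ is real. It is \emph{absolutely monotone} if
$\Delta^jb(0)\ge0$ for all $j$. In that case, $b_n$, $h_n$ and $h_{n+1}-h_n$
are nonnegative and nondecreasing for $n\ge0$. We prove two theorems.

\begin{theorem}\label{th:four}
If $b$ is absolutely monotone and $b_2\ge4$, then all $G_{IJ}$ are
nonnegative.
\end{theorem}

\begin{theorem}\label{th:alphabet}
Let $b$ be given by \eqref{eq:alphabet}, where $T$ consists of $m\ge1$ real
numbers $t_1,\dots,t_m\ge1$. Then all $G_{IJ}$ are nonnegative.
\end{theorem}

\subsection{A criterion}

The first step removes the variable $N$ from the recursion. A cone is here a
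set stable under sums and under multiplication by nonnegative numbers.

\begin{lemma}\label{lem:criterion}
Let $b$ be absolutely monotone. For $a\ge1$, let
$\Gamma_a\subseteq\RR_{\ge0}^a$ be a cone containing $(1,\dots,1)$, such that
repeating the last coordinate maps $\Gamma_a$ into $\Gamma_{a+1}$. Assume that
for all $a\ge1$, all $\gamma\in\Gamma_{a+1}$, and each of the three choices
\begin{equation}\label{eq:mu}
{\rm(i)}\ \ \mu_k=1,\qquad {\rm(ii)}\ \ \mu_k=b_a-b_k,\qquad
{\rm(iii)}\ \ \mu_k=h_a+b_k,
\end{equation}
the numbers $\varphi_k=\mu_k\gamma_{k+1}/b_{k+1}$ and
$\psi_k=\varphi_0-\varphi_k$ $(0\le k\le a)$ satisfy
\begin{equation}\label{eq:crit}
(\varphi_1,\dots,\varphi_a)\in\Gamma_a,\qquad
(\psi_1,\dots,\psi_a)\in\Gamma_a .
\end{equation}
Then all $G_{IJ}$ are nonnegative.
\end{lemma}

\begin{proof}
For a cone $\Gamma$, let $\cA_a(\Gamma)$ be the set of functions $f(N)$,
$N\ge a$, such that $\Delta^jf(a)\in\Gamma$ for all $j\ge0$. Equivalently,
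$f(N)=\sum_j\binom{N-a}{j}v_j$ with $v_j\in\Gamma$. Write $\cA_a$ for
$\cA_a(\RR_{\ge0})$. The set $\cA_a(\Gamma)$ is stable under $\Delta$ and, by
the Leibniz rule, under multiplication by $\cA_a$. The functions $b_N-b_a$ and
$h_N-h_a$ lie in $\cA_a$.

If $f\in\cA_{a+1}(\Gamma)$, then $f(N+1)$ is in $\cA_a(\Gamma)$. So is
$(b_N-b_a)f(N)$, with value $0$ at $N=a$. Indeed, the identity
\[
(N-a)\binom{N-a-1}{j}=(j+1)\binom{N-a}{j+1}
\]
shows both that $(b_N-b_a)/(N-a)\in\cA_{a+1}$, and that multiplication by $N-a$
maps $\cA_{a+1}(\Gamma)$ into $\cA_a(\Gamma)$.

Call an array $g$ \emph{good} if, for every $a\ge1$, the function
$g^{(a)}(N)=(g(N,1),\dots,g(N,a))$ belongs to $\cA_a(\Gamma_a)$. The array
$\one$ is good, and a good array has $g(1,1)\ge0$. By
Proposition~\ref{prop:rec}, it suffices to show that $OY$ and $OW$ preserve
good arrays, for $O\in\{U,V\}$.

For the three choices \eqref{eq:mu}, let $P_1,P_2,P_3$ be the linear maps
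sending $\gamma$ to the first vector of \eqref{eq:crit} if $O=U$, and to the
second one if $O=V$. The map $P_2$ does not involve $\gamma_{a+1}$. We regard
it as a map on $\RR^a$; repeating the last coordinate shows that it preserves
$\Gamma_a$. Since $b_N-b_k=(b_N-b_a)+(b_a-b_k)$,
\[
(OYg)^{(a)}(N)=(b_N-b_a)\,P_1g^{(a+1)}(N)+P_2g^{(a)}(N),
\]
so that $OY$ preserves good arrays. Next, $W=W'+Y\Delta$, where $\Delta$ acts
on $N$ and
\[
W'g(N,k)=\frac{h_N+b_k}{b_{k+1}}\,g(N+1,k+1).
\]
The operator $\Delta$ preserves good arrays, and so does $OW'$, because
\[
(OW'g)^{(a)}(N)=\bigl((h_N-h_a)P_1+P_3\bigr)\,g^{(a+1)}(N+1).\qedhere
\]
\end{proof}

\subsection{Sequences with $b_2\ge4$}

\begin{proof}[Proof of Theorem~\ref{th:four}]
We apply Lemma~\ref{lem:criterion} to the cone $\Gamma_a$ of all
$\gamma\in\RR_{\ge0}^a$ such that
\[
\gamma_k\le2\gamma_j\quad(j\le k),\qquad
2\gamma_j\le3\gamma_1+\gamma_k\quad(\text{all }j,k).
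\]
Let $\nu_k=\mu_k/b_{k+1}$. In case (iii), $\nu_k=1+(h_a-h_k)/b_{k+1}$. Thus, in
all three cases, $\nu$ is nonnegative and nonincreasing on $[0,a]$, and
$\varphi_k\le2\varphi_j$ for $j\le k$.

If $a\ge2$, we have $\mu_2/\mu_1\le(h_2+b_2)/(h_2+1)=b_3/(h_2+1)$ in all three
cases. Since $h_2+1\ge2h_1=2b_2-2\ge\frac32b_2$, this gives
$\nu_2\le\frac23\nu_1$. Hence $\varphi_j\le\frac43\varphi_1$ for all $j\ge1$,
and $(\varphi_1,\dots,\varphi_a)\in\Gamma_a$.

We claim that
\begin{equation}\label{eq:claim}
2\varphi_j\le\varphi_0+\varphi_k\qquad(1\le j,k\le a).
\end{equation}
In cases (i) and (ii), $\nu_j\le\nu_0/4$, so that $2\varphi_j\le\varphi_0$. In
case (iii), $\nu_0=h_a\ge3$, $\nu_k\ge1$, and $\nu_j\le(h_a+1)/4$. Therefore
\[
\varphi_0+\varphi_k-2\varphi_j\ge
(h_a-3)\bigl(\gamma_1-\tfrac12\gamma_{j+1}\bigr)
+\bigl(3\gamma_1+\gamma_{k+1}-2\gamma_{j+1}\bigr)\ge0 .
\]
Now \eqref{eq:claim} says that $\psi_k\le2\psi_j$ for all $j,k\ge1$. This
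implies $\psi_j\ge0$ and $3\psi_1+\psi_k\ge2\psi_j$, so that
$(\psi_1,\dots,\psi_a)\in\Gamma_a$.
\end{proof}

\subsection{Log-concave increments}

The condition $b_2\ge4$ can be exchanged for a bound on the growth of $b$.

\begin{proposition}\label{prop:logconcave}
Let $b$ be absolutely monotone, and assume that for all $k\ge1$,
\begin{equation}\label{eq:H}
h_{k-1}h_{k+1}\le h_k^2,\qquad b_kb_{k+2}\le b_{k+1}(b_{k+1}-1).
\end{equation}
Then all $G_{IJ}$ are nonnegative.
\end{proposition}

\begin{proof}
The second hypothesis can be written in either of the forms
\begin{equation}\label{eq:H2}
\frac{h_k-1}{b_k}\ge\frac{h_{k+1}}{b_{k+1}},\qquad
\frac{b_{k+1}-1}{b_{k+2}}\ge\frac{b_k}{b_{k+1}}.
\end{equation}
For $k=1$, it gives $h_1^2\ge h_2+1\ge2h_1$. So $h_1\ge2$, and
$h_{k+1}-h_k\ge1$ for all $k\ge0$.

Call a sequence $(x_k)$, indexed by an interval, \emph{convex} if it is
nonnegative and its slopes $(x_k-x_{k+1})/h_k$ are nonnegative and
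nonincreasing. This means that $x_k$ is a nonnegative, nonincreasing and convex
function of $b_k$. Sums and products of convex sequences are therefore convex.
Since $h_{k+1}/h_k$ is nonincreasing, the shift $(x_{k+1})$ of a convex sequence
is convex, and $h_a-h_k$ is convex on $[0,a]$.

Let $\Gamma'_a$ be the cone of all $\gamma\in\RR_{\ge0}^a$ such that
\[
\Bigl(1-\frac1{b_{k+1}}\Bigr)\gamma_{k+1}\le\gamma_k\le\gamma_{k+1}
\qquad(1\le k<a),
\]
and let $\Gamma''_a$ be the cone of convex sequences on $[1,a]$. We apply
Lemma~\ref{lem:criterion} to $\Gamma_a=\Gamma'_a+\Gamma''_a$. By linearity, we
may assume that $\gamma$ lies in $\Gamma'_{a+1}$ or in $\Gamma''_{a+1}$.

\smallskip
\emph{Step 1: the sequence $F_k=\gamma_{k+1}/b_{k+1}$ is convex on $[0,a]$.}
If $\gamma\in\Gamma''_{a+1}$, it is the shift of a product of two convex
sequences. If $\gamma\in\Gamma'_{a+1}$, then for $0\le k<a$,
\begin{equation}\label{eq:F}
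\frac{h_{k+1}-1}{b_{k+1}}\,F_{k+1}\le F_k-F_{k+1}\le
\frac{h_{k+1}}{b_{k+2}}\,F_k .
\end{equation}
So $F$ is nonincreasing, and the first inequality of \eqref{eq:H2} gives
$F_{k-1}-F_k\ge F_k-F_{k+1}$. As $h$ is nondecreasing, $F$ is convex.

\smallskip
\emph{Step 2: $(\varphi_1,\dots,\varphi_a)\in\Gamma_a$, and $\varphi$ is
nonincreasing on $[0,a]$.} In cases (i) and (ii), $\varphi$ is convex by
Step~1. In case (iii),
\[
\varphi_k=\gamma_{k+1}+(h_a-h_k)F_k .
\]
The second term is convex, and $(\gamma_2,\dots,\gamma_{a+1})$ lies in
$\Gamma'_a$ or $\Gamma''_a$ along with $\gamma$. Only the monotonicity for
$\gamma\in\Gamma'_{a+1}$ remains to be checked. Since $h_a+b_k\ge b_{k+1}$, it
follows from \eqref{eq:F}:
\[
\varphi_k-\varphi_{k+1}=(h_a+b_k)(F_k-F_{k+1})-h_kF_{k+1}
\ge(h_{k+1}-1-h_k)F_{k+1}\ge0 .
\]

\smallskip
\emph{Step 3: $(\psi_1,\dots,\psi_a)\in\Gamma'_a$.} By Step~2, $\psi$ is
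nonnegative and nondecreasing. It remains to show that
$\varphi_0+(b_{k+1}-1)\varphi_{k+1}\ge b_{k+1}\varphi_k$ for $1\le k<a$. Let
$\theta=b_k/b_{k+1}$. By the second inequality of \eqref{eq:H2}, it is enough
to prove that
\begin{equation}\label{eq:goal}
\mu_0\gamma_1+\theta\mu_{k+1}\gamma_{k+2}\ge\mu_k\gamma_{k+1}.
\end{equation}

Suppose that $\gamma\in\Gamma'_{a+1}$. By log-concavity of $h$,
\[
\frac{b_{j+1}-1}{b_j}=\frac{h_1+\dots+h_j}{h_0+\dots+h_{j-1}}
\ge\frac{h_j}{h_{j-1}}\qquad(j\ge1).
\]
As $F_{j-1}\ge(b_{j+1}-1)F_j/b_j$, the sequence $h_jF_j$ is nonincreasing.
Hence $\gamma_1\ge h_kF_k=(1-\theta)\gamma_{k+1}$. We also have
$\gamma_{k+2}\ge\gamma_{k+1}$. In all three cases, $\mu_j$ is an affine
function of $b_j$, so that $\mu_k=(1-\theta)\mu_0+\theta\mu_{k+1}$. This proves
\eqref{eq:goal}.

Suppose that $\gamma\in\Gamma''_{a+1}$. In cases (i) and (ii), we already have
$\mu_0\gamma_1\ge\mu_k\gamma_{k+1}$. In case (iii), $\theta\mu_{k+1}\ge b_k$,
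so that it suffices to have
\[
h_a(\gamma_1-\gamma_{k+1})\ge b_k(\gamma_{k+1}-\gamma_{k+2}).
\]
Convexity gives this inequality with $h_{k+1}$ in place of $h_a$ and
$b_{k+1}-1$ in place of $b_k$, which is stronger.
\end{proof}

\subsection{Alphabets}

The sequences $b_n=[n]_t$, including $b_n=n$, do not satisfy \eqref{eq:H}. They
belong to the setting of \cite{HNTT,NTW}, and we claim no novelty for them. We
include a short proof, in the style of the matrix ansatz of \cite{DEHP}.

\begin{lemma}\label{lem:HL}
If $b_n=[n]_t$, then $G_{IJ}$ is a polynomial in $t-1$ with nonnegative integer
coefficients.
\end{lemma}

\begin{proof}
Here $b_{N+1}-b_{k+1}=t(b_N-b_k)$. The definitions then give $XUY=t\,YUX$ and
\begin{align*}
X(U+V)Yg(N,k)&=t\,Y(U+V)Xg(N,k)+Xg(N,0),\\
X\one(N,k)&=1+t\,Y\one(N,k).
\end{align*}
The operator $V$ annihilates the arrays which do not depend on $k$.
Substituting $X=W+Y$, we find, for $O,O'\in\{U,V\}$,
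\begin{gather*}
O'WOY=t\,O'YOW+(t-1)\,O'YOY+\varepsilon\,(U+V)(W+Y),\\
UW\one=\one+(t-1)\,UY\one,\qquad VW\one=(t-1)\,VY\one,
\end{gather*}
where $\varepsilon=1$ if $(O',O)=(U,V)$, and $\varepsilon=0$ otherwise.

Apply these rules to the rightmost $W$ of a word $O_pA_p\cdots O_1A_1\one$ with
$A_i\in\{W,Y\}$. Each step lowers, lexicographically, the triple formed by $p$,
the number of letters $W$, and the sum of the indices $i$ with $A_i=W$. We end
with words without $W$, whose coefficients lie in ${\mathbb N}[t-1]$. Such a
word has value $0$ or $1$ at $(1,1)$, because $UYg(1,1)=0$ and
$VYg(1,1)=g(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alphabet}]
The case $m=1$ is Lemma~\ref{lem:HL}. For $m\ge2$, we check the hypotheses of
Proposition~\ref{prop:logconcave}. The substitution $y=x/(1-x)$ in
\eqref{eq:alphabet} gives
\[
\sum_{j\ge0}\Delta^jb(0)\,y^j=\frac{y(1+y)^{m-1}}{\prod_{i=1}^m(1-(t_i-1)y)},
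\]
so that $b$ is absolutely monotone. Next,
$h_k^2-h_{k-1}h_{k+1}=s_{(k,k)}(T)\ge0$. Finally, $b_{k+1}=h_k(1,T)$, and the
branching rule gives
\[
b_{k+1}^2-b_kb_{k+2}=s_{(k,k)}(1,T)=\sum_{j=0}^ks_{(k,j)}(T)
\ge\sum_{j=0}^k(t_1t_2)^jh_{k-j}(T)\ge b_{k+1}.
\]
For the first inequality, we keep only the tableaux whose first $j$ columns are
filled with $1$ and $2$.
\end{proof}

\begin{example}
By Proposition~\ref{prop:rec}, $\sum_IG_{I,1^n}$ is obtained by iterating
$(U+V)W$. For any $b$, this gives $\sum_IG_{I,1^n}=f_{n-1}(1)$, where
\begin{equation}\label{eq:gandhi}
f_0=1,\qquad f_{j+1}(N)=b_{N+1}f_j(N+1)-b_Nf_j(N).
\end{equation}
Theorem~\ref{th:four} applies to $b_n=n^p$ for all integers $p\ge2$. For $p=2$,
\eqref{eq:gandhi} is Gandhi's recursion, and the $f_j(1)$ are the Genocchi
numbers $1,3,17,155,\dots$ \cite{RS}. These are therefore split into
nonnegative terms indexed by compositions.
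\end{example}

\section{The limits of positivity}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
If all $K_{IJ}$ are nonnegative, then $b$ is nondecreasing. If all $G_{IJ}$ are
nonnegative, then $h_n\ge1$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $J=(2,1^{n-2})$ with $n\ge2$. By \eqref{eq:product}, the coefficient of
$\Psi_J$ in $\Lambda_{n-1}\Lambda_1$ is $h_{n-2}$. As this product is a sum of
two ribbons, the first assertion follows. For the second one, \eqref{eq:pieri}
gives
\[
R_J=\Lambda_1\Lambda_{n-1}-\Lambda_n=b_{n-1}\Psi_J+(b_n-1)\Psi_{1^n}
=b_{n-1}L_J+(h_{n-1}-1)L_{1^n}.\qedhere
\]
\end{proof}

So $b_n=n$ is the smallest sequence for which the ribbons are positive on the
fundamental basis. Moreover, $h_n(T)$ tends to $0$ when all letters of $T$ lie
in $[0,1)$. Hence the bound $1$ in Theorem~\ref{th:alphabet} cannot be lowered,
for any value of $m$.

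\subsection{The constant $4$}

The next argument is the familiar one behind the threshold $1/4$ in the local
lemma on a path \cite{She}.

\begin{theorem}\label{th:sharp}
If $b_2\ge4$, then all $K_{IJ}$ are nonnegative if and only if $b$ is
nondecreasing. On the other hand, for each $\beta\in[2,4)$, there is an
absolutely monotone sequence with $b_2=\beta$ for which some $K_{IJ}$ and some
$G_{IJ}$ are negative.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Let $b$ be nondecreasing with
$b_2\ge4$. Consider the arrays such that $0\le g(N,k)\le2g(N,j)$ for $j\le k$.
If $g$ is one of them and $\Phi=Xg$ or $\Phi=Yg$, then
$0\le\Phi(N,k)\le2\Phi(N,j)$ for $j\le k$, and
$\Phi(N,k)\le\frac12\Phi(N,0)$ for $k\ge1$. So $U\Phi$ and $V\Phi$ are again in
this class, and \eqref{eq:rec} gives $K_{IJ}\ge0$.

Now take $b_n=n+(\beta-2)\binom n2+M\binom n3$ with $M>0$. By
\eqref{eq:RLambda} and \eqref{eq:product},
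\[
1+\sum_{n\ge1}\frac{K_{(n),1^n}}{b_n!}\,x^n
=\Bigl(\sum_{j\ge0}\frac{(-x)^j}{b_j!}\Bigr)^{-1}.
\]
As $M\to\infty$, this series tends coefficientwise to $(1-x+x^2/\beta)^{-1}$.
The coefficients of the limit are $\beta^{-n/2}\sin((n+1)\omega)/\sin\omega$,
where $\cos\omega=\sqrt\beta/2$ and $0<\omega<\pi/2$. One of them is negative.
Hence, for large $M$, some $K_{IJ}$ is negative, and so is some $G_{IJ'}$,
since $K_{IJ}=\sum_{J'\preceq J}G_{IJ'}$.
\end{proof}

\subsection{Failure of Schur positivity on the fundamental basis}

If $T$ consists of the letter $1$ and of an alphabet $T'$, the complete
functions of $T'$ are the differences $h'_n=h_n-h_{n-1}$. The following example
shows that no product of the $b_j$ turns every $G_{IJ}$ into a Schur positive
function of $T'$, even if the product may depend on $I$ and $J$.

\begin{proposition}\label{prop:counter}
For the P\'olya frequency sequence given by $\sum_nh'_nx^n=(1+x/2)^3$, some
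$G_{IJ}$ is negative.
\end{proposition}

\begin{proof}
We have $b_2=7/2$, $b_3=27/4$, and $h_N=27/8$ for $N\ge3$. So \eqref{eq:gandhi}
gives $f_j(N)=(27/8)^j$ for $N\ge3$, and then
\[
f_j(2)=\frac{54}{55}\Bigl(\frac{27}8\Bigr)^j
+\frac1{55}\Bigl(-\frac72\Bigr)^j .
\]
This is negative for large odd $j$. Since $f_{j+1}(1)+f_j(1)=b_2f_j(2)$, one of
the sums $\sum_IG_{I,1^n}$ is negative.
\end{proof}

\section{Tables}

In each matrix, column $I$ contains the expansion of $R_I$, and dots stand for
zeros. Compositions are listed in the orders $3,21,12,111$ and
$4,31,22,211,13,121,112,1111$.

\subsection{The generic sequence}

Setting $h_1=h_2=1$, so that $s_{11}=h_1^2-h_2=0$, one recovers the matrices of
\cite{HNTT}.
\[
M_3(R,\Psi)=
\begin{pmatrix}
1&.&.&.\\
h_1^2&1+h_1&h_1&.\\
h_1&.&1&.\\
s_{11}+h_1h_2&h_1+h_2&h_1+h_2&1
\end{pmatrix}
\]
\[
M_3(R,L)=
\begin{pmatrix}
1&.&.&.\\
h_1^2-1&1+h_1&h_1&.\\
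h_1-1&.&1&.\\
(h_1-1)(h_2-1)&h_2-1&h_2-1&1
\end{pmatrix}
\]

\subsection{Triangular numbers}

The sequence $b_n=\binom{n+1}2$ is the case $m=2$, $t_1=t_2=1$ of
Theorem~\ref{th:alphabet}. It has $b_2=3$, and the second inequality of
\eqref{eq:H} is an equality for all $k$.
\[
M_4(R,\Psi)=
\begin{pmatrix}
1&.&.&.&.&.&.&.\\
8&7&6&.&4&2&.&.\\
4&.&3&.&2&.&.&.\\
25&20&27&6&17&10&3&.\\
2&.&.&.&1&.&.&.\\
14&12&10&.&10&6&2&.\\
7&.&5&.&5&.&1&.\\
39&31&41&9&31&19&9&1
\end{pmatrix}
\]
\[
M_4(R,L)=
\begin{pmatrix}
1&.&.&.&.&.&.&.\\
7&7&6&.&4&2&.&.\\
3&.&3&.&2&.&.&.\\
14&13&18&6&11&8&3&.\\
1&.&.&.&1&.&.&.\\
5&5&4&.&5&4&2&.\\
2&.&2&.&2&.&1&.\\
6&6&8&3&6&5&3&1
\end{pmatrix}
\]

\end{document}
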